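\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Minimax Rates in High Dimension for Estimators Based on Stein's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimators based on Stein's method use gradients of a log-density to improve on Monte Carlo averages, but the known gain in convergence rate vanishes as the dimension grows.
This paper determines what such gradients are worth in high dimension.
For a regular posterior with $d$ parameters and $N \geq d$ observations, and for $n$ samples with $d^k \ll n \ll d^{k+1}$, the smallest squared error attainable by any post-processing of the samples, log-densities and gradients is of order $n^{-1}(d/N)^k$, with constants that do not depend on $d$.
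Polynomial control variates attain this rate, also from Markov chain output, and a new estimator attains it for marginal posterior probabilities.
Within a factor $N/d$, the squared error is therefore $n^{-\log N / \log d}$.
The curse of dimension is unavoidable when $N$ is proportional to $d$, and the rate exponent is free of it when $N$ is a higher power of $d$.
\end{abstract}

\section{Introduction} \label{intro}

The problem addressed here is to compute
$$
\int f \dd\Pi
$$
from $n$ draws of a posterior distribution $\Pi$ on $\R^d$, when the test function $f$ and the gradient of the log-density have been recorded at each draw.
Stein's method \citep{Stein} converts these gradients into functions that integrate to zero, which can be subtracted from $f$ to reduce its variance.
\cite{Oates19} proved that a kernel implementation of this idea has squared error $O(n^{-1-2(a \wedge b)/d + \epsilon})$, where $a$ and $b$ measure the smoothness of the density and of $f$.
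At fixed smoothness the gain $n^{-2(a \wedge b)/d}$ is negligible until $n$ is exponential in $d$.
Those authors suggested that this curse of dimension is inherent to such methods, and they called for estimators that escape it.

Fixed-dimension rates ignore a basic feature of Bayesian computation.
A posterior built from $N$ observations occupies a region of radius about $\sqrt{d/N}$, whereas the average log-likelihood varies on a scale of order one.
We show that this ratio decides the question.

\vspace{5pt}
\noindent {\bf Main Contribution:}
Over a class of regular posteriors, and among \emph{all} estimators that post-process $n$ draws, the minimax squared error is shown to be
\begin{equation}
\asymp \; \frac{1}{n} \left( \frac{d}{N} \right)^{k \wedge a \wedge b} \qquad \text{when} \qquad C d^k \leq n \leq c\, d^{k+1}. \label{headline}
\end{equation}
Error is measured on the scale of a posterior standard deviation, so that standard Monte Carlo has squared error of order $1/n$.
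The constants may depend on $k$, but not on $d$, $N$ or $n$, and there are no logarithmic factors.

To interpret Eqn. \ref{headline}, write $N = d^\alpha$ and suppose that $a,b \geq k$.
At $n \asymp d^k$ the squared error is of order
$$
N^{-k} \; \asymp \; n^{-\alpha}, \qquad \alpha = \frac{\log N}{\log d},
$$
and at intermediate $n$ it is within a factor $N/d$ of $n^{-\alpha}$.
Thus $O(d^k)$ draws with gradients do the work of $N^k$ draws without them.
This holds for every $\alpha > 1$, including the range $1 < \alpha < 2$ in which the posterior need not be close to a Gaussian in total variation.
When $N \asymp d$, on the other hand, no post-processing of polynomially many draws improves on Monte Carlo by more than a constant factor.
That remains true for the mean of a very smooth, strongly log-concave distribution.

\vspace{5pt}
\noindent {\bf Control Functionals:}
The rate is attained by the polynomial control variates of \cite{Assaraf} and \cite{Mira}, used in the sample-splitting form of \cite{Oates17}.
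Low polynomial orders have often been seen to reduce variance by orders of magnitude, while the $O(d^k)$ coefficients needed at order $k$ are regarded as the main weakness of the method \citep{South23}.
Eqn. \ref{headline} accounts for the first observation, and shows that the sample size implied by the second is required by every method.
\cite{South22} proved exactness for Gaussian targets and gave empirical evidence of good behaviour near the Bernstein--von Mises limit.
\cite{Roussel} analysed control variates built from a nearby solvable model, \cite{Portier} allowed the number of control variates to grow, and \cite{Mijatovic} obtained dimension-explicit bounds for product targets.
To our knowledge, neither the upper nor the lower bound in Eqn. \ref{headline} was known.

\vspace{5pt}
\noindent {\bf Technical Contribution:}
There are three results.
The first (Thm. \ref{smooth}) rests on an approximate polynomial solution of the Stein equation, in which each additional degree gains a factor $\sqrt{d/N}$.
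It needs a Poincar\'{e} inequality, but neither log-concavity nor a bounded domain.
The second (Thm. \ref{marginal}) removes all smoothness requirements on $f$ when $f$ depends on one linear projection, which covers marginal posterior probabilities.
The third (Thm. \ref{lower}) is the matching lower bound.
Gradients are observed without noise, so the integral has to be concealed by the target itself.
We store it in one entry of a Gaussian tensor, and use rejection sampling to show that this entry is no more visible than the others.

\vspace{5pt}
\noindent {\bf Relation to Other Acceleration Methods:}
\cite{Katsevich} recently justified Laplace expansions with error $O(d^{L+1}/N^L)$ for every $L$, which reach all $\alpha > 1$.
Their approximations use high-order derivatives at the mode, bounded in operator norm.
The estimators considered here use first derivatives at the sampled states, are unbiased, and allow a weaker norm on the derivatives.
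A staircase with steps at $n = d^k$ is familiar from kernel regression in high dimension \citep{Ghorbani}.
Gaussian tensor potentials, and the observation that a gradient reveals only $O(d)$ linear measurements of the tensor, appear in the sampling lower bounds of \cite{Zhou}.

\vspace{5pt}
\noindent {\bf Outline:}
Sec. \ref{methods} defines the estimators and states the theorems.
Sec. \ref{application} verifies the assumptions for logistic regression, and Sec. \ref{discuss} lists what remains open.
All proofs are in the supplement, Sec. \ref{supplement}.

\section{Methods} \label{methods}

\subsection{Set-up and Notation}

Let $\Pi$ have density $\pi \propto e^{-V}$ on $\R^d$.
Fix a real number $N \geq d$ and put
$$
\eta := \sqrt{d/N} \; \leq \; 1 .
$$
In the motivating case $\Pi$ is the posterior law of $x = \sqrt{N} \theta$, where $\theta$ is a parameter and $N$ is the number of observations.

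For a tensor $T$ of order $j$ on $\R^d$, let $|T|$ be the Euclidean norm of its entries and let $|T|_\op$ be the supremum of $T(v_1,\dots,v_j)$ over unit vectors.
Then $|T| \leq d^{(j-1)/2} |T|_\op$.
The tensor of $j$th derivatives is $\nabla^j$, and $\partial_v$ is the derivative in direction $v$.
We write $\Pi[g] := \int g \dd\Pi$, $\|g\|_p := \Pi[|g|^p]^{1/p}$, $\sigma^2(g) := \|g - \Pi[g]\|_2^2$, $a \wedge b := \min(a,b)$ and $\mathbb{N}_0 := \{0,1,2,\dots\}$.

\subsection{Stein Operator}

The assumptions involve a constant $M \geq 1$ and smoothness parameters $a,b \in \mathbb{N}_0$:
\begin{enumerate}
\item[(A1)] $V \in C^{a+2}$ and $|\nabla^j \partial_v V(x)| \leq M \eta^{j-1}$ for all $x$, all unit vectors $v$ and $1 \leq j \leq a+1$.
\item[(A2)] $\sigma^2(g) \leq M \|\nabla g\|_2^2$ for all locally Lipschitz $g \in L^2(\Pi)$.
\item[(A3)] $f \in C^{b+1}$ and $|\nabla^j f(x)| \leq \eta^{j-1}$ for all $x$ and $1 \leq j \leq b+1$.
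\end{enumerate}
These conditions arise from rescaling.
If $V(x) = N U(x/\sqrt{N})$ with $|\nabla^j U|_\op \leq M$ for $2 \leq j \leq a+2$, then (A1) holds.
If $f(x) = \sqrt{N} F(x/\sqrt{N})$ with $|\nabla^j F|_\op \leq 1$ for $1 \leq j \leq b+1$, then (A3) holds.
In particular $f(x) = x_1$, which gives a posterior mean, satisfies (A3) for every $b$.

The Stein operator acts on vector fields by $\mathbb{S}_\pi[\phi] := \nabla \cdot \phi - \phi \cdot \nabla V$.
Under (A1,2) the gradient $\nabla V$ is Lipschitz and $\Pi$ has moments of all orders.
The divergence theorem therefore gives
\begin{equation}
\Pi\big[ \mathbb{S}_\pi[\phi] \big] = 0 \label{stein}
\end{equation}
for every locally Lipschitz $\phi$ such that $\phi$ and $\nabla \phi$ grow at most polynomially.
For an orthogonal projection $Q$ on $\R^d$, define
$$
\LL_Q p := \mathbb{S}_\pi[Q \nabla p] = \mathrm{tr}(Q \nabla^2 p) - \nabla V \cdot Q \nabla p .
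$$

\subsection{Control Functionals}

The states are divided into $\mathcal{D}_0 = \{x_i\}_{i=1}^m$ and $\mathcal{D}_1 = \{x_i\}_{i=m+1}^n$.
\begin{enumerate}
\item[(A4)] $\mathcal{D}_0$ and $\mathcal{D}_1$ are independent stationary runs of a $\Pi$-invariant Markov chain, whose transition operator has norm at most $1-\gamma$ on the centred functions in $L^2(\Pi)$, where $0 < \gamma \leq 1$.
\end{enumerate}
Independent sampling is the case $\gamma = 1$, and reversibility is not required.
A vector field $\phi_m$ is fitted on $\mathcal{D}_0$, and the estimator is
\begin{equation}
I_{m,n} := \frac{1}{n-m} \sum_{i=m+1}^n \big( f(x_i) - \mathbb{S}_\pi[\phi_m](x_i) \big). \label{estimator}
\end{equation}
By Eqn. \ref{stein} it is unbiased given $\mathcal{D}_0$.
Summing autocovariances gives
\begin{equation}
\E\big[ (I_{m,n} - \Pi[f])^2 \,\big|\, \mathcal{D}_0 \big] \; \leq \; \frac{2}{\gamma (n-m)} \, \sigma^2\big( f - \mathbb{S}_\pi[\phi_m] \big). \label{variance}
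\end{equation}
Two choices of $\phi_m$ will be used.
Each has an order $k \in \mathbb{N}_0$, and below $p$ ranges over the polynomials on $\R^d$ of degree at most $k$.

\subsubsection{Smooth Test Functions} \label{first estimator}

Take $Q = I$ and $\mathcal{G}_Q := \{ s + \LL_Q p : s \in \R \}$.
Let $\hat{s} + \LL_Q \hat{p}$ be a least-squares fit to $f$ from $\mathcal{G}_Q$ on $\mathcal{D}_0$, and set $\phi_m := \nabla \hat{p}$.

\subsubsection{Functions of One Projection} \label{second estimator}

Suppose that $f(x) = g(t)$, where $t = v \cdot x$, $|v| = 1$, and $g$ is measurable with $|g| \leq 1$.
Polynomials approximate such functions poorly.
We fit the gradient of the marginal log-density of $t$ instead, and then solve a one-dimensional Stein equation exactly.
Recovering a marginal from the conditional mean of $\partial_v V$ is the mean force principle of molecular simulation \citep{Lelievre}.

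Take $Q = I - vv^\top$ and
$$
\mathcal{G}_Q := \{ s(t) + \LL_Q p \; : \; s \text{ a polynomial on } \R \text{ of degree at most } k^2+k+1 \}.
$$
Let $\hat{s}(t) + \LL_Q \hat{p}$ be a least-squares fit to $\partial_v V$ on $\mathcal{D}_0$, subject to the convex constraint that $s' \geq \kappa := 1/(2M)$ on $\R$.
If there is no minimiser, take any feasible point.
Let $\hat{\pi}$ be the probability density on $\R$ with $(\log \hat{\pi})' = -\hat{s}$, and set
$$
\hat{c} := \int_\R g \hat{\pi}, \qquad \psi(t) := \frac{1}{\hat{\pi}(t)} \int_{-\infty}^t (g - \hat{c}) \hat{\pi}, \qquad \phi_m := \psi(t) \, (v + Q \nabla \hat{p}).
$$
Since $\psi' = \hat{s} \psi + g - \hat{c}$ almost everywhere, the summand in Eqn. \ref{estimator} is
\begin{equation}
f - \mathbb{S}_\pi[\phi_m] \; = \; \hat{c} + \psi(t) \big( \partial_v V - \hat{s}(t) - \LL_Q \hat{p} \big). \label{marginal identity}
\end{equation}
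The regression does not involve $g$, so one fit serves the whole marginal distribution function.

\subsection{Theoretical Results}

\subsubsection{Upper Bounds}

In Lemmas \ref{approximation} and \ref{moments} and Thms. \ref{smooth} and \ref{marginal}, the constants $c,C > 0$ depend only on $k$ and $M$.
The two lemmas hold for both choices of $Q$.
The first is the approximation result on which the rates depend.

\begin{lemma} \label{approximation}
Assume (A1,2) and let $0 \leq j \leq k \wedge a$.
Let $F \in C^{j+1}$ satisfy $|\nabla^l F| \leq M \eta^{l-1}$ for $1 \leq l \leq j+1$.
Then there is $s + \LL_Q p \in \mathcal{G}_Q$, with $s$ and $p$ of degree at most $j$, such that
$$
\| F - s - \LL_Q p \|_4 \leq C \eta^j \qquad \text{and} \qquad |\Pi[s^{(l)}]| \leq C \eta^{l-1} \text{ for } l \geq 1.
$$
\end{lemma}

The next two lemmas show that the approximation can be learned from a number of states proportional to the number of coefficients.

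\begin{lemma} \label{moments}
Under (A1,2), $\|h\|_4 \leq C \|h\|_2$ for all $h \in \mathcal{G}_Q$.
\end{lemma}

\begin{lemma} \label{empirical}
Assume (A4).
Let $\mathcal{G} \subset L^2(\Pi)$ have dimension $J$ and satisfy $\|h\|_4 \leq B \|h\|_2$ for all $h \in \mathcal{G}$.
There is $c > 0$, depending only on $B$, such that if $\gamma m \geq J/c$ then the event
$$
E := \Big[ \; \frac{1}{m} \sum_{i=1}^m h(x_i)^2 \geq c \|h\|_2^2 \; \text{ for all } h \in \mathcal{G} \; \Big]
$$
has probability at least $1 - e^{-c \gamma m}$.
\end{lemma}

\begin{theorem} \label{smooth}
Assume (A1-4) and $\gamma m \geq C d^k$.
The estimator of Sec. \ref{first estimator} is unbiased given $\mathcal{D}_0$.
There is an event $E$, determined by $\mathcal{D}_0$ and of probability at least $1 - e^{-c\gamma m}$, such that
$$
\E\left[ 1_E \left( I_{m,n} - \int f \dd\Pi \right)^2 \right] \; \leq \; \frac{C}{\gamma (n-m)} \left( \frac{d}{N} \right)^{k \wedge a \wedge b}.
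$$
\end{theorem}

\begin{theorem} \label{marginal}
Assume (A1,2,4) and $\gamma m \geq C d^k$.
Let $f(x) = g(v \cdot x)$ with $g$ measurable and $|g| \leq 1$.
Then the estimator of Sec. \ref{second estimator} satisfies the conclusions of Thm. \ref{smooth}, with exponent $k \wedge a$ in place of $k \wedge a \wedge b$.
\end{theorem}

\subsubsection{The Lower Bound}

Now let $x_1,\dots,x_n$ be independent draws from $\Pi$.
An \emph{estimator} is any measurable, possibly randomised, function $\hat{I}$ of
$$
\big( x_i, \; f(x_i), \; V(x_i), \; \nabla V(x_i) \big)_{i=1}^n .
$$
It may depend on $N$, $M$, $a$ and $b$, and its computational cost is unrestricted.
Kernel control functionals, neural control variates and Stein reweighting schemes are all estimators in this sense.

\begin{theorem} \label{lower}
Let $k,a,b \in \mathbb{N}_0$ and $M \geq 3$.
There are $c, d_0 > 0$, depending only on $k,a,b$, such that the following holds whenever $d \geq d_0$, $d \leq N \leq e^{\sqrt{d}}$ and $d^k \leq n \leq c\, d^{k+1}$.
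For every estimator $\hat{I}$ there is a pair $(V,f)$ satisfying (A1-3) for which
$$
\mathbb{P}\left[ \left( \hat{I} - \int f \dd\Pi \right)^2 \geq \frac{c}{n} \left( \frac{d}{N} \right)^{k \wedge a \wedge b} \right] \; \geq \; \frac{1}{4}.
$$
If instead $f$ is fixed to be the first coordinate, or the indicator that the first coordinate is positive, then the same holds with exponent $k \wedge a$ for some $V$ satisfying (A1,2).
In every case $V$ can be chosen with $\frac{1}{2} I \preceq \nabla^2 V \preceq 3 I$ and $|\nabla^l V|_\op \leq N^{1-l/2}$ for $3 \leq l \leq a+2$.
\end{theorem}

Define the minimax squared error as the infimum of those $e$ for which some estimator has $\mathbb{P}[(\hat{I} - \Pi[f])^2 \geq e] < 1/4$ throughout the class.
Thm. \ref{smooth} with $m = \lfloor n/2 \rfloor$, Markov's inequality and Thm. \ref{lower} together give Eqn. \ref{headline}, for $d \geq d_0$ and $d \leq N \leq e^{\sqrt{d}}$.
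In the same way, the minimax squared error for a posterior mean or a marginal probability is of order $n^{-1}(d/N)^{k \wedge a}$.

\subsection{Commentary}

\noindent {\bf On the Assumptions:}
The upper bounds are proved on the large class (A1,2).
The lower bound already holds for strongly log-concave targets that obey operator norm bounds of the kind used for Laplace expansions.
The rate is therefore the same for every intermediate class.
Assumption (A2) excludes well-separated modes, and $M$ includes the condition number of the posterior, so an ill-conditioned problem should be preconditioned first.
If each run in (A4) starts from a law with density at most $w$ relative to $\Pi$, then exact unbiasedness is lost, and the error bounds and failure probabilities grow by a factor of at most $w^2$.

\vspace{5pt}
\noindent {\bf On the Results:}
Multiplying the sample size by $d$ reduces the variance per sample by a factor $d/N$, and uses up one derivative.
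Once the derivatives are exhausted, the variance per sample stays at order $(d/N)^{a \wedge b}$ for all polynomial $n$.
This is consistent with the rate of \cite{Oates19}, which describes the later regime of $n \rightarrow \infty$ at fixed $d$.

\vspace{5pt}
\noindent {\bf On the Order:}
One should take the largest $k$ for which $\gamma m \geq C d^k$.
This choice does not involve $N$, $a$ or $b$.
The estimator of Sec. \ref{first estimator} is also unchanged by the rescaling $x = \sqrt{N}\theta$, so it adapts to all three.

\vspace{5pt}
\noindent {\bf On Computation:}
With $n \asymp d^k$ independent draws, a direct least-squares solve costs $O(d^{3k})$.
Standard Monte Carlo needs of order $N^k$ draws to reach the same error.
If only these two costs are compared, the condition $a \wedge b > d$ of \cite{Oates19} for a net saving is replaced by $N \gg d^3$.
If the cost of sampling dominates, $N \gg d$ suffices.

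\section{Application to Logistic Regression} \label{application}

Given covariates $u_1,\dots,u_N \in \R^d$ and responses $y_i \in \{0,1\}$, put $\ell_i(t) = \log(1+e^t) - y_i t$.
Under a standard Gaussian prior, the posterior of $x = \sqrt{N}\theta$ has
$$
V(x) = \sum_{i=1}^N \ell_i\left( \frac{u_i \cdot x}{\sqrt{N}} \right) + \frac{|x|^2}{2N}.
$$
A single observation with $|u_i|^2 \asymp d$ contributes of order $d^{j/2}/N$ to the operator norm of the $j$th derivative of the average log-likelihood.
Operator norm bounds of high order would therefore require $N$ to be a high power of $d$.
Assumption (A1) has no such cost.

\begin{lemma} \label{logistic}
Suppose that, for some $K \geq 1$:
\begin{enumerate}
\item[(i)] $|u_i|^2 \leq K d$ for all $i$;
\item[(ii)] the eigenvalues of $\sum_{i \in S} u_i u_i^\top$ lie in $[N/K, KN]$ whenever $|S| \geq N/2$;
\item[(iii)] the posterior mode satisfies $|\hat{\theta}| \leq K$.
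\end{enumerate}
There is $K'$, depending only on $K$, such that if $N \geq K' d$ then (A1,2) hold for every $a$, with $M$ depending only on $K$ and $a$.
\end{lemma}

These are deterministic conditions on the data, modelled on isotropic covariates and a bounded true parameter.
Under them, Thms. \ref{smooth} and \ref{marginal} apply at every order $k$.
The posterior mean of any coefficient, and the posterior probability of any interval for it, are estimated with a variance reduction of order $(d/N)^k$ from $O(d^k/\gamma)$ states.

\section{Conclusion} \label{discuss}

In high dimension, the value of gradient information for post-processing is governed by $d/N$, and polynomial control variates extract all of it up to a constant.
The following questions are not settled here.
(i) The growth of the constants in $k$ has not been tracked, so the results describe sample sizes that are polynomial in $d$.
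The profile of the transition at $n \asymp d^k$ is also unknown.
(ii) The lower bound concerns states drawn from $\Pi$.
It does not restrict methods that choose their own evaluation points, use higher derivatives, or exploit a particular likelihood.
(iii) We do not know whether kernel interpolation with a fixed bandwidth attains Eqn. \ref{headline} automatically.
(iv) Thm. \ref{marginal} treats one projection, and joint marginals of several coordinates would need a further argument.

\section{Supplement} \label{supplement}

\subsection{Additional Notation}

Constants may change from line to line.
We use the following standard facts \citep{Bakry}.
Under (A2), each centred moment of a 1-Lipschitz function is bounded in terms of $M$ and its order.
If $\nabla^2 V \succeq \kappa I$, then 1-Lipschitz functions are sub-Gaussian with variance proxy $1/\kappa$ and the Poincar\'{e} constant is at most $1/\kappa$.
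The latter bound also holds on a convex domain.

For a polynomial $p$, possibly tensor-valued, put $[p]_l := \sum_{i \geq l} |\Pi[\nabla^i p]|$.
The map $p \mapsto (\Pi[\nabla^i p])_{i \leq j}$ is triangular, so it is a bijection from scalar polynomials of degree at most $j$ to sequences of symmetric tensors.
Call $p$ \emph{normalised} if $\Pi[p] = 0$ when $Q = I$, or if $\Pi[\partial_v^i p] = 0$ for all $i \geq 0$ when $Q = I - vv^\top$.
Any $p$ can be normalised without changing $\LL_Q p$, by subtracting a constant or a polynomial in $t$ respectively.

The operator $\LL_Q$ acts on tensors entrywise.
Applying Eqn. \ref{stein} to $h Q \nabla p$, for a polynomial $h$, gives
\begin{equation}
\Pi[h \, \LL_Q p] = - \Pi[\nabla h \cdot Q \nabla p]. \label{parts}
\end{equation}
In particular $\LL_Q p$ is orthogonal to each $s$ in the definition of $\mathcal{G}_Q$.
The product rule gives
\begin{equation}
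\nabla^l \LL_Q p = \LL_Q \nabla^l p - \sum_{\emptyset \neq S \subseteq \{1,\dots,l\}} R_S, \qquad (R_S)_{i_1 \dots i_l} := \nabla \partial_{i_S} V \cdot Q \nabla \partial_{i_{S^c}} p, \label{commute}
\end{equation}
for $l \leq a+1$, where $\partial_{i_S} = \prod_{r \in S} \partial_{i_r}$.
Apply (A1) in the direction $Q \nabla \partial_{i_{S^c}} p$ and sum the squares over $i_{S^c}$.
This yields
\begin{equation}
|R_S| \leq M \eta^{|S|-1} |\nabla^{l-|S|+1} p|. \label{RS}
\end{equation}

\subsection{Proofs}

We begin with dimension-free norm comparisons.
Part (i) is the usual iteration of a Poincar\'{e} inequality \citep[see][]{Gotze}.

\begin{lemma} \label{polynomials}
Assume (A1,2).
Let $h \in C^{j+1}$ be tensor-valued, with $h$ and its derivatives of polynomial growth, and let $p$ be a tensor-valued polynomial of degree at most $j$.
With $C$ depending only on $j$ and $M$:
\begin{enumerate}
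\item[(i)] $\|h\|_4 \leq C \big( \sum_{l=0}^j |\Pi[\nabla^l h]| + \|\nabla^{j+1} h\|_4 \big)$, and hence $\|\nabla^l p\|_4 \leq C [p]_l$;
\item[(ii)] $\|\LL_Q \nabla^l p\|_4 \leq C [p]_{l+1}$;
\item[(iii)] $[p]_0 \leq C \|p\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Pi[h] = 0$.
Applying (A2) to $|h|^2$, and then to the entries of $h$, gives
$$
\|h\|_4^4 \leq \|h\|_2^4 + 4M \, \Pi\big[ |h|^2 |\nabla h|^2 \big] \leq 5 M \|h\|_4^2 \|\nabla h\|_4^2 .
$$
So in general $\|h - \Pi[h]\|_4 \leq \sqrt{5M} \|\nabla h\|_4$, and iterating proves (i).

The field $\LL_Q \nabla^l p$ is centred, so Eqns. \ref{commute} and \ref{RS} for one derivative give
$$
\|\LL_Q \nabla^l p\|_4 \leq \sqrt{5M} \big( \|\LL_Q \nabla^{l+1} p\|_4 + M \|\nabla^{l+1} p\|_4 \big).
$$
Since $\LL_Q \nabla^j p = 0$, (ii) follows by downward induction.

For (iii), put $\nu_l = \|\nabla^l p\|_2$.
We show that $[p]_l \leq C \nu_l$, which is clear for $l = j$.
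Suppose it holds at $l+1$.
By Eqn. \ref{parts} and (ii),
$$
\nu_{l+1}^2 = - \Pi\big[ \langle \nabla^l p , \LL_I \nabla^l p \rangle \big] \leq C \nu_l [p]_{l+1} \leq C \nu_l \nu_{l+1}.
$$
Hence $\nu_{l+1} \leq C \nu_l$, and $[p]_l \leq \nu_l + [p]_{l+1} \leq C \nu_l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approximation}]
Let $\eta_0 > 0$ be a small constant, chosen in Step \#2.
If $j = 0$ or $\eta > \eta_0$, take $s = \Pi[F]$ and $p = 0$, and apply Lemma \ref{polynomials}(i).
Otherwise we choose $s$ and $p$ so that the residual and its first $j$ derivatives all have mean zero.

Let $s$ and $p$ have degree at most $j$, with $p$ normalised.
For $1 \leq l \leq j$ put
$$
\sigma_l := \Pi[s^{(l)}], \qquad P_l := \Pi[\nabla^l p], \qquad B_l := \Pi[\nabla^l (s + \LL_Q p)].
$$
When $Q = I$ we have $\sigma_l = 0$, and terms involving $v$ are to be omitted.
Otherwise $P_l \perp v^{\otimes l}$.
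In both cases $(\sigma_l,P_l)_{l=1}^j \mapsto (B_l)_{l=1}^j$ is a linear map between spaces of equal finite dimension.

\vspace{5pt}
\noindent {\bf Step \#1:} {\it The leading part of the map is invertible.}
Let $H := \Pi[\nabla^2 V]$.
For a unit vector $w$, Eqn. \ref{stein} gives $\Pi[(w \cdot x - \Pi[w \cdot x]) \, \partial_w V] = 1$ and $\Pi[(\partial_w V)^2] = w^\top H w$.
By Cauchy--Schwarz and (A1,2), it follows that $M^{-1} I \preceq H \preceq M I$.

The matrix $HQ$ is self-adjoint for the inner product $w^\top H^{-1} w'$.
Its kernel is $\ker Q$, and its other eigenvalues are the non-zero eigenvalues of $QHQ$, which are at least $1/M$.
Let $\mathcal{N}_l$ be the sum, over the $l$ indices of a tensor, of $HQ$ acting on that index.
Then $\mathcal{N}_l$ is self-adjoint for the induced inner product, its kernel is $(\ker Q)^{\otimes l}$, and its other eigenvalues are at least $1/M$.
In particular $\sigma_l v^{\otimes l}$ and $\mathcal{N}_l P_l$ are orthogonal in this inner product.
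The induced norm is within a factor $M^{l/2}$ of the Euclidean norm, and the Euclidean distance from $P_l$ to the kernel is $|P_l|$.
Therefore
\begin{equation}
|\sigma_l| + |P_l| \leq C \, | \sigma_l v^{\otimes l} - \mathcal{N}_l P_l |. \label{coercive}
\end{equation}

\vspace{5pt}
\noindent {\bf Step \#2:} {\it The remainder is triangular up to a term of size $\eta$.}
Integrate Eqn. \ref{commute}.
The term $\LL_Q \nabla^l p$ has mean zero.
In the terms with $|S| = 1$, write $\nabla^l p = P_l + (\nabla^l p - P_l)$ and use $\|\nabla^l p - P_l\|_2 \leq C [p]_{l+1}$.
For the other terms use Eqn. \ref{RS} and Lemma \ref{polynomials}(i).
The result is
\begin{equation}
| B_l - \sigma_l v^{\otimes l} + \mathcal{N}_l P_l | \; \leq \; C [p]_{l+1} + C \sum_{i=1}^{l-1} \eta^{l-i} [p]_i . \label{remainder}
\end{equation}
Put $\rho_l := \eta^{1-l} (|\sigma_l| + |P_l|)$ and $\rho := \sum_{l=1}^j \rho_l$.
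Then $[p]_{l+1} \leq \eta^l \rho$ and $[p]_i \leq \eta^{i-1} (\rho_i + \eta \rho)$.
Eqns. \ref{coercive} and \ref{remainder} now give
$$
\rho_l \leq C \Big( \eta^{1-l} |B_l| + \sum_{i<l} \rho_i + \eta \rho \Big).
$$
Induction on $l$ yields $\rho \leq C \max_l \eta^{1-l} |B_l| + C \eta \rho$.
Choose $\eta_0$ so that the last term is at most $\rho/2$.
Then
\begin{equation}
\rho \leq C \max_{1 \leq l \leq j} \eta^{1-l} |B_l|. \label{apriori}
\end{equation}
The linear map is thus injective, and so bijective.

\vspace{5pt}
\noindent {\bf Step \#3:} {\it The residual is small.}
Solve $B_l = \Pi[\nabla^l F]$ for $1 \leq l \leq j$, and set $\Pi[s] = \Pi[F]$.
Eqn. \ref{apriori} gives $\rho \leq C$, so $|\sigma_l| + [p]_l \leq C \eta^{l-1}$ for $l \geq 1$.
The residual $r = F - s - \LL_Q p$ satisfies $\Pi[\nabla^l r] = 0$ for $0 \leq l \leq j$.
Since $\nabla^{j+1} s$ and $\nabla^{j+1} p$ vanish, Lemma \ref{polynomials}(i) and Eqns. \ref{commute} and \ref{RS} give
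\[
\|r\|_4 \leq C \|\nabla^{j+1} r\|_4 \leq C \eta^j + C \sum_{i=2}^{j+1} \eta^{i-1} [p]_{j+2-i} \leq C \eta^j . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{moments}]
Let $h = s + \LL_Q p$ with $p$ normalised.
We claim that $[p]_0 \leq C [Q \nabla p]_0$.
This is immediate for $Q = I$.
Otherwise, work in an orthonormal basis containing $v$.
Every non-zero entry of the symmetric tensor $\Pi[\nabla^l p]$ has an index different from $v$, so $|\Pi[\nabla^l p]|^2 \leq l \, |\Pi[\nabla^{l-1} Q \nabla p]|^2$, which proves the claim.

Lemma \ref{polynomials}(i,iii) and Eqn. \ref{parts} now give
$$
[p]_0^2 \leq C \|Q \nabla p\|_2^2 = - C \, \Pi[p \, \LL_Q p] \leq C [p]_0 \|\LL_Q p\|_2 .
$$
By Lemma \ref{polynomials}(ii), $\|\LL_Q p\|_4 \leq C \|\LL_Q p\|_2$.
By Lemma \ref{polynomials}(i,iii), $\|s\|_4 \leq C \|s\|_2$.
The two summands of $h$ are orthogonal in $L^2(\Pi)$, and the result follows.
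\end{proof}

\begin{proof}[Proof of Lemma \ref{empirical}]
We adapt the Gaussian smoothing argument of \cite{Oliveira} to a Markov chain.
By \citet[Thm. 2.1 of the arXiv version]{Fan}, under (A4) every measurable $\varphi$ with values in $[0,1/4]$ satisfies
\begin{equation}
\E \exp\Big( \ell \Big( \Pi[\varphi] - \frac{1}{m} \sum_{i=1}^m \varphi(x_i) \Big) \Big) \leq \exp\Big( \frac{\ell^2}{64 \gamma m} \Big), \qquad \ell \in \R. \label{hoeffding}
\end{equation}

Let $\Psi : \R^d \rightarrow \R^J$ list an orthonormal basis of $\mathcal{G}$, and put $\beta := 9/(32 B^4)$.
For a unit vector $u \in \R^J$, the Paley--Zygmund inequality gives $\Pi( (u \cdot \Psi)^2 \geq 1/4 ) \geq 2\beta$.
Markov's inequality gives $\Pi( |\Psi|^2 > J/\beta ) \leq \beta$.
For $w \in \R^J$ define
$$
\varphi_w := \min\{ (w \cdot \Psi)^2, 1/4 \} \, 1_{|\Psi|^2 \leq J/\beta}, \qquad Z_w := \Pi[\varphi_w] - \frac{1}{m} \sum_{i=1}^m \varphi_w(x_i).
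$$
Let $\mu_u$ be the Gaussian law on $\R^J$ with mean $u$ and covariance $\beta^2 I/(32 J)$.
For each $x$ we have $|w \cdot \Psi(x)| \geq |u \cdot \Psi(x)|$ with $\mu_u$-probability at least $1/2$.
Hence
\begin{equation}
\int \Pi[\varphi_w] \, \mu_u(\mathrm{d}w) \geq \frac{\beta}{8}, \qquad \int \varphi_w(x) \, \mu_u(\mathrm{d}w) \leq (u \cdot \Psi(x))^2 + \frac{\beta}{32}. \label{smoothing}
\end{equation}

Take $\ell = \beta \gamma m$.
By Eqn. \ref{hoeffding} and Markov's inequality, with probability at least $1 - e^{-\beta^2 \gamma m/64}$ we have $\log \int e^{\ell Z_w} \mu_0(\mathrm{d}w) \leq \beta^2 \gamma m/32$.
The relative entropy of $\mu_u$ with respect to $\mu_0$ is $16 J/\beta^2$.
On this event, the variational formula for relative entropy gives, for all unit $u$ simultaneously,
$$
\int Z_w \, \mu_u(\mathrm{d}w) \leq \frac{16 J}{\beta^3 \gamma m} + \frac{\beta}{32} \leq \frac{\beta}{16},
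$$
provided that $\gamma m \geq 512 J/\beta^4$.
With Eqn. \ref{smoothing} this yields $m^{-1} \sum_i (u \cdot \Psi(x_i))^2 \geq \beta/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
For either choice of $Q$ we have $\dim \mathcal{G}_Q \leq C d^k$.
Let $E$ be the event that Lemmas \ref{moments} and \ref{empirical} provide for $\mathcal{G}_Q$, and write $\|\cdot\|_m$ for the root mean square over $\mathcal{D}_0$.

Suppose that $\hat{h}$ is a least-squares fit to a function $F$ over a closed convex subset of $\mathcal{G}_Q$; such a fit exists on $E$.
Let $h^*$ be a fixed element of that subset.
Then $\|\hat{h} - h^*\|_m \leq 2 \|F - h^*\|_m$, so on $E$ we have $\|\hat{h} - h^*\|_2 \leq C \|F - h^*\|_m$.
Stationarity gives
\begin{equation}
\E\big[ 1_E \|F - \hat{h}\|_2^2 \big] \leq C \|F - h^*\|_2^2. \label{oracle}
\end{equation}
Take $Q = I$ and $F = f$, and let $h^*$ be given by Lemma \ref{approximation} with $j = k \wedge a \wedge b$.
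Since $\sigma^2(f - \mathbb{S}_\pi[\phi_m]) \leq \|f - \hat{h}\|_2^2$, the theorem follows from Eqns. \ref{variance} and \ref{oracle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marginal}]
Put $F = \partial_v V$, $j = k \wedge a$ and $u = t - \Pi[t]$.

\vspace{5pt}
\noindent {\bf Step \#1:} {\it The function $\psi$ is bounded.}
If $\hat{s}(t) \leq 0$, then $\hat{s}' \geq \kappa$ implies $\hat{\pi}(t-w)/\hat{\pi}(t) \leq e^{-\kappa w^2/2}$ for $w \geq 0$.
Since $|g - \hat{c}| \leq 2$, this gives $|\psi(t)| \leq 3/\sqrt{\kappa}$.
If $\hat{s}(t) > 0$, apply the same argument to $\psi(t) = -\hat{\pi}(t)^{-1} \int_t^\infty (g - \hat{c}) \hat{\pi}$.
Thus Eqn. \ref{stein} applies to $\phi_m$, and Eqn. \ref{marginal identity} gives
$$
\sigma^2( f - \mathbb{S}_\pi[\phi_m] ) \leq C \| F - \hat{s} - \LL_Q \hat{p} \|_2^2 .
$$
By Eqns. \ref{variance} and \ref{oracle}, it remains to find a feasible $h^*$ with $\|F - h^*\|_2 \leq C \eta^j$.

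\vspace{5pt}
\noindent {\bf Step \#2:} {\it A feasible approximation exists.}
If $j = 0$, or if $\eta$ exceeds a small constant, take $h^* = \kappa u$.
This suffices because $F$ is centred and $M$-Lipschitz.

Otherwise take $s + \LL_Q p$ from Lemma \ref{approximation}, which applies by (A1), and put $\sigma_l = \Pi[s^{(l)}]$.
We have $|\sigma_l| \leq C\eta$ for $l \geq 2$.
If $T$ has the law of $t$ under $\Pi$, then $s^{(l)}(t) = \sigma_l + \E \int_T^t s^{(l+1)}$.
Downward induction, using the moment bounds on $u$, therefore gives
$$
|s'(t) - \sigma_1| \leq C \eta (1 + |u|)^{j-1}, \qquad \|s - \sigma_0 - \sigma_1 u\|_2 \leq C \eta .
$$
Also $\Pi[uF] = 1$ and $\Pi[u \, \LL_Q p] = 0$, so $|\sigma_1 \Pi[u^2] - 1| \leq C\eta$.
Since $\Pi[u^2] \leq M$, we obtain $\sigma_1 \geq (1 - C\eta)/M$.

Set $s^* := s + \eta^j u^{j^2+j+1}$ and $h^* := s^* + \LL_Q p$, so that $\|F - h^*\|_2 \leq C\eta^j$.
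As $j^2+j$ is even,
$$
(s^*)' \geq \frac{1 - C\eta}{M} - C \eta (1+|u|)^{j-1} + \eta^j |u|^{j^2+j}.
$$
If $|u| \leq \eta^{-1/j}$, the middle term has size at most $C \eta^{1/j}$.
If $|u| > \eta^{-1/j}$, the last term is at least $|u|^j$, which dominates the middle term for small $\eta$.
In both cases $(s^*)' \geq \kappa$ once $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Here constants depend only on $k,a,b$, and $d$ is large.
Two cases are treated together.
In \emph{Case A}, $f$ is one of the two fixed test functions, the target is unknown, and $j := k \wedge a$.
In \emph{Case B}, the target is fixed, $f$ is unknown, and $j := b < k \wedge a$.
Since the first coordinate satisfies (A3), these cases cover the theorem.

\vspace{5pt}
\noindent {\bf Step \#1:} {\it A family of problems indexed by a tensor.}
Let $q = k+2$ and $D = \lfloor d/q \rfloor$.
Write $x = (y, z^1, \dots, z^{k+1}, w)$, where $y, z^l \in \R^D$ and $w$ holds any remaining coordinates.
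Let $\Pi_0 \propto e^{-V_0}$ have independent coordinates, all standard normal except that the first coordinate of each $z^l$ is $\mathcal{N}(1,1/2)$.
Thus $I \preceq \nabla^2 V_0 \preceq 2I$.

Let $G \in (\R^D)^{\otimes q}$ have independent standard normal entries.
Its operator norm is at most twice its maximum over $q$-tuples from a $1/(2q)$-net of the sphere, and such a net needs at most $(1+4q)^D$ points.
So there is a constant $K$ with $|G|_\op \leq (K-1)\sqrt{D}$ with probability at least $0.99$.
Call a tensor $T$ \emph{admissible} if $|T|_\op \leq K \sqrt{D}$.

For a small constant $\varepsilon > 0$, put
$$
\tau := \varepsilon \eta^j D^{-(k+1)/2}, \qquad h_T(z) := \tau \, T(\cdot, z^1, \dots, z^{k+1}) \in \R^D .
$$
Let $R := 4\sqrt{N}$ if $j = k$, and $R := 4\sqrt{d}$ if $j < k$.
Fix a smooth $\chi : \R \rightarrow [0,1]$ that equals one on $[0,1]$ and zero on $[4,\infty)$.
Define
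\begin{align*}
\text{Case A:} \qquad & V = V_0 + \chi(|x|^2/R^2) \big( \tfrac{1}{2} |h_T(z)|^2 - y \cdot h_T(z) \big); \\
\text{Case B:} \qquad & V = V_0, \qquad f = \chi(|x|^2/R^2) \, e_1 \cdot h_T(z).
\end{align*}
Denote the resulting value of $\int f \dd\Pi$ by $I(T)$.

\vspace{5pt}
\noindent {\bf Step \#2:} {\it Admissible tensors give problems in the class.}
For admissible $T$ we can write $h_T(z) = \delta R \, \bar{T}(\cdot, z^1/R, \dots, z^{k+1}/R)$, where
$$
|\bar{T}|_\op \leq 1, \qquad \delta = K \varepsilon \eta^j (R^2/D)^{k/2}.
$$
Then $\delta \leq C\varepsilon$ if $j = k$, and $\delta \leq C \varepsilon \eta^j$ if $j < k$.
We take $\varepsilon$ small enough that $\delta \leq 1$.
On the ball of radius two, the directional derivatives of $|\cdot|^2$ and of the multilinear map $\bar{T}$ are bounded independently of $d$.

In Case A the product rule therefore gives
$$
|\nabla^l (V - V_0)|_\op \leq C \delta R^{2-l} \leq C \varepsilon N^{1-l/2}, \qquad 2 \leq l \leq a+2 .
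$$
When $j = a < k$, the second inequality uses $\eta^a \leq \eta^{l-2}$.
For small $\varepsilon$ this gives the bounds on $V$ stated in the theorem, and hence (A1,2) with $M = 3$.
In Case B, $|\nabla^l f| \leq d^{(l-1)/2} \cdot C \delta R^{1-l} \leq C \varepsilon \eta^b$ for $1 \leq l \leq b+1$, which gives (A3) for small $\varepsilon$.

\vspace{5pt}
\noindent {\bf Step \#3:} {\it The cut-off can be removed.}
Define the \emph{ideal} problem, for any $T$, by replacing $\chi$ with one.
Let $\omega_i = (\xi_i, z_i, w_i)$ be independent draws from $\Pi_0$.
Draws from the ideal target are $(\xi_i + h_T(z_i), z_i, w_i)$ in Case A, and $\omega_i$ in Case B.
The ideal integral is
$$
\tilde{I}(T) = \E_z \, \Gamma\big( \tau \langle T, Z \rangle \big), \qquad Z := e_1 \otimes z^1 \otimes \dots \otimes z^{k+1},
$$
where $\Gamma$ is the standard normal distribution function if $f$ is the indicator, and $\Gamma(u) = u$ otherwise.

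Let $T$ be admissible.
We claim that both targets give mass at least $1 - e^{-cd}$ to $\{|x| < R\}$.
The actual target has $\nabla^2 V \succeq I/2$ and $|\nabla V(0)| = |\nabla V_0(0)| \leq C$.
Its mode is therefore within $C$ of the origin, its mean squared distance from the mode is at most $2d$, and Gaussian concentration applies.
For the ideal target, $|\omega_i| < 2\sqrt{d}$ with probability at least $1 - e^{-cd}$, and then $|h_T(z_i)| \leq \delta |z_i| < 2\sqrt{d}$.
This proves the claim.

On $\{|x| < R\}$ the two problems have the same $V$ and $f$, and hence the same conditional law.
So the laws of the actual and ideal data differ by at most $n e^{-cd}$ in total variation.
The integrands have second moments at most $Cd$ under both targets, so Cauchy--Schwarz also gives $|I(T) - \tilde{I}(T)| \leq e^{-cd}$.

\vspace{5pt}
\noindent {\bf Step \#4:} {\it The data reveal little about one entry of $T$.}
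The law of $\omega = (\omega_1,\dots,\omega_n)$ does not involve $T$.
Given $\omega$, the ideal data depend on $T$ only through the vectors obtained by contracting $T$ with all but one of $\xi_i, z_i^1, \dots, z_i^{k+1}$.
Indeed, omitting $\xi_i$ determines $h_T(z_i)$.
In Case A the ideal potential is $V_0(y - h_T(z), z, w)$, so its value is $V_0(\omega_i)$ and its gradient differs from $\nabla V_0(\omega_i)$ by $-\tau$ times the other contractions.
Thus the ideal data are a function of $\omega$ and $\mathsf{P}_\omega T$, where $\mathsf{P}_\omega$ is the orthogonal projection onto the span of these $nqD$ linear functionals.

Let $A := e_1^{\otimes q}$.
The density of $\Pi_0$ relative to the standard Gaussian on $\R^d$ is at most $\Lambda := (\sqrt{2} e)^{k+1}$.
We may therefore generate $\omega$ by rejection sampling from standard Gaussian proposals, using $\Lambda n$ proposals on average.
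With probability at least $0.99$, all of $\omega_1,\dots,\omega_n$ are among the first $L := \lceil 100 \Lambda n \rceil$ proposals.
On that event $|\mathsf{P}_\omega A| \leq |\mathsf{P}' A|$, where $\mathsf{P}'$ is the projection formed from all $L$ proposals.

The law of the proposals is invariant under separate permutations of the coordinates in each block.
Hence $\E |\mathsf{P}' (e_{i_1} \otimes \dots \otimes e_{i_q})|^2$ is the same for all $D^q$ basis tensors.
These quantities sum to the expected rank of $\mathsf{P}'$, so
$$
\E |\mathsf{P}' A|^2 \leq \frac{L q D}{D^q} \leq \frac{C n}{D^{k+1}}.
$$

Consider the two priors $T = G \pm \vartheta A$, where $\vartheta := c_1 (D^{k+1}/n)^{1/2}$ and $c_1 \leq 1$ is a small constant.
Given $\omega$, the two laws of $\mathsf{P}_\omega T$ are standard Gaussians on the range of $\mathsf{P}_\omega$, with means $\pm \vartheta \mathsf{P}_\omega A$.
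The total variation distance between the two laws of the ideal data is therefore at most
\begin{equation}
\E \min\{ 1, \vartheta |\mathsf{P}_\omega A| \} \leq 0.01 + C c_1 \leq 0.02 . \label{tv}
\end{equation}
Since $n \geq D^k$ we have $\vartheta \leq \sqrt{D}$.
So under either prior, $T$ is admissible with probability at least $0.99$.

\vspace{5pt}
\noindent {\bf Step \#5:} {\it That entry determines the integral.}
We have $\E \langle Z, A \rangle = 1$, and $\E \langle Z, T \rangle^2 \leq (3/2)^{k+1} |T|^2$ for every fixed $T$.
Also $|\Gamma'| \leq 1$, $|\Gamma''| \leq 1$ and $\Gamma'(0) \geq 1/3$.
In particular $\tilde{I}$ is $C\tau$-Lipschitz, so its variance under either prior is at most $C\tau^2$.

Put $\mu(\zeta) := \E \tilde{I}(G + \zeta A)$ and $X_\zeta := \tau \langle G + \zeta A, Z \rangle$.
For $|\zeta| \leq \vartheta$ we have $\E X_\zeta^2 \leq C \tau^2 (D^{k+1} + \vartheta^2) \leq C \varepsilon^2$.
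Thus, for small $\varepsilon$,
$$
\mu'(\zeta) = \tau \, \E\big[ \Gamma'(X_\zeta) \langle Z, A \rangle \big] \geq \tau (1/3 - C\varepsilon) \geq \tau/4 .
$$
It follows that $\mu(\vartheta) - \mu(-\vartheta) \geq \tau\vartheta/2$.

\vspace{5pt}
\noindent {\bf Step \#6:} {\it An accurate estimator would distinguish the priors.}
Note that $\tau \vartheta = c_1 \varepsilon \eta^j / \sqrt{n}$.
If the constant in $n \leq c\, d^{k+1}$ is small, then $\vartheta$ is large.
Chebyshev's inequality then gives $|\tilde{I}(T) - \mu(\pm\vartheta)| \leq \tau\vartheta/16$ with probability at least $0.99$ under the corresponding prior.
Since $N \leq e^{\sqrt{d}}$ and $d$ is large, the two errors in Step \#3 are at most $0.01$ and $\tau\vartheta/16$ respectively.

Suppose that $\mathbb{P}[ |\hat{I} - I(T)| \geq \tau\vartheta/8 ] < 1/4$ for every admissible $T$.
Apply $\hat{I}$ to the ideal data, and compare the result with the midpoint of $\mu(\vartheta)$ and $\mu(-\vartheta)$.
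This test identifies the prior with probability at least $0.75 - 0.03$ under each prior.
The total variation distance is then at least $0.44$, contradicting Eqn. \ref{tv}.
Hence for some admissible $T$ the error is at least $c_1 \varepsilon \eta^j/(8\sqrt{n})$ with probability at least $1/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{logistic}]
The prior contributes only $I/N$ to the Hessian.
For $j \geq 1$, the likelihood contributes $N^{-(j+1)/2} \sum_i \beta_i u_i^{\otimes j}$ to $\nabla^j \partial_v V$, where $\beta_i = (u_i \cdot v) \, \ell_i^{(j+1)}(u_i \cdot x/\sqrt{N})$.
The derivatives of $\ell_i$ are bounded, so (ii) gives $|\beta|^2 \leq C_j K N$.

Let $W = (u_i \cdot u_{i'})$ be the Gram matrix and let $\circ$ denote the entrywise product.
Schur's inequality states that $|X \circ Y|_\op \leq |X|_\op \max_i Y_{ii}$ for positive semi-definite $X,Y$.
Hence
$$
\Big| \sum_i \beta_i u_i^{\otimes j} \Big|^2 = \beta^\top W^{\circ j} \beta \leq K N (K d)^{j-1} |\beta|^2 .
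$$
Multiplying by $N^{-(j+1)}$ gives a bound $C_j K^{j+1} (d/N)^{j-1}$, which proves (A1).

For (A2), let $\mathcal{B}$ be the ball of radius $\sqrt{N}$ about $\hat{x} = \sqrt{N}\hat{\theta}$.
For $x \in \mathcal{B}$, (ii) and (iii) give $\sum_i (u_i \cdot \theta)^2 \leq K (K+1)^2 N$.
So at least half of the indices have $|u_i \cdot \theta| \leq \sqrt{2K}(K+1)$.
By (ii), $\nabla^2 V \succeq \kappa_0 I$ on $\mathcal{B}$, with $\kappa_0 > 0$ depending only on $K$.

By convexity, $(x - \hat{x}) \cdot \nabla V(x)$ is non-negative everywhere and is at least $\kappa_0 N$ outside $\mathcal{B}$.
Its mean under $\Pi$ is $d$, by integration by parts.
Hence $\Pi(\mathcal{B}^c) \leq d/(\kappa_0 N) \leq 1/2$ when $N \geq 2d/\kappa_0$.
The measure $\Pi$ conditioned on $\mathcal{B}$ is then within total variation distance $1/2$ of $\Pi$, and its Poincar\'{e} constant is at most $1/\kappa_0$.
By \citet[Thms. 1.5 and 5.5]{Milman}, two log-concave probability measures within total variation distance $1/2$ have Poincar\'{e} constants that agree up to a universal factor.
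This proves (A2).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Assaraf and Caffarel(1999)]{Assaraf}
Assaraf, R. and Caffarel, M. (1999). Zero-variance principle for Monte Carlo algorithms. \emph{Physical Review Letters} 83.

\bibitem[Bakry et al.(2014)]{Bakry}
Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.

\bibitem[Fan et al.(2021)]{Fan}
Fan, J., Jiang, B. and Sun, Q. (2021). Hoeffding's inequality for general Markov chains and its applications to statistical learning. \emph{Journal of Machine Learning Research} 22. arXiv:1802.00211.

\bibitem[Ghorbani et al.(2021)]{Ghorbani}
Ghorbani, B., Mei, S., Misiakiewicz, T. and Montanari, A. (2021). Linearized two-layers neural networks in high dimension. \emph{Annals of Statistics} 49.

\bibitem[G\"{o}tze and Sambale(2018)]{Gotze}
G\"{o}tze, F. and Sambale, H. (2018). Higher order concentration in presence of Poincar\'{e}-type inequalities. arXiv:1803.05190.

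\bibitem[Katsevich and Katsevich(2026)]{Katsevich}
Katsevich, A. and Katsevich, A. (2026). High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

\bibitem[Leli\`{e}vre et al.(2010)]{Lelievre}
Leli\`{e}vre, T., Rousset, M. and Stoltz, G. (2010). \emph{Free Energy Computations: A Mathematical Perspective}. Imperial College Press.

\bibitem[Mijatovi\'{c} and Vogrinc(2017)]{Mijatovic}
Mijatovi\'{c}, A. and Vogrinc, J. (2017). Asymptotic variance for random walk Metropolis chains in high dimensions: logarithmic growth via the Poisson equation. arXiv:1707.08510.

\bibitem[Milman(2009)]{Milman}
Milman, E. (2009). On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Inventiones Mathematicae} 177.

\bibitem[Mira et al.(2013)]{Mira}
Mira, A., Solgi, R. and Imparato, D. (2013). Zero variance Markov chain Monte Carlo for Bayesian estimators. \emph{Statistics and Computing} 23.

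\bibitem[Oates et al.(2017)]{Oates17}
Oates, C. J., Girolami, M. and Chopin, N. (2017). Control functionals for Monte Carlo integration. \emph{Journal of the Royal Statistical Society, Series B} 79.

\bibitem[Oates et al.(2019)]{Oates19}
Oates, C. J., Cockayne, J., Briol, F.-X. and Girolami, M. (2019). Convergence rates for a class of estimators based on Stein's method. \emph{Bernoulli} 25. arXiv:1603.03220.

\bibitem[Oliveira(2016)]{Oliveira}
Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probability Theory and Related Fields} 166.

\bibitem[Portier and Segers(2019)]{Portier}
Portier, F. and Segers, J. (2019). Monte Carlo integration with a growing number of control variates. \emph{Journal of Applied Probability} 56.

\bibitem[Roussel and Stoltz(2017)]{Roussel}
Roussel, J. and Stoltz, G. (2017). A perturbative approach to control variates in molecular dynamics. arXiv:1712.08022.

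\bibitem[South et al.(2022)]{South22}
South, L. F., Karvonen, T., Nemeth, C., Girolami, M. and Oates, C. J. (2022). Semi-exact control functionals from Sard's method. \emph{Biometrika} 109.

\bibitem[South et al.(2023)]{South23}
South, L. F., Oates, C. J., Mira, A. and Drovandi, C. (2023). Regularized zero-variance control variates. \emph{Bayesian Analysis} 18.

\bibitem[Stein(1972)]{Stein}
Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability} 2.

\bibitem[Zhou and Suzuki(2026)]{Zhou}
Zhou, H. and Suzuki, T. (2026). Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813.

\end{thebibliography}

\end{document}
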